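# Generic blow-up and symmetry breaking for the Burgers equation with transverse viscosity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Collot, Ghoul and Masmoudi constructed symmetric blow-up solutions of $u_t+uu_x=u_{yy}$. They asked whether viscosity prevents blow-up without symmetry, and conjectured that their solutions are unstable under symmetry breaking. We prove that every smooth integrable datum with nonzero mass blows up, however small it is, and we find the order of the lifespan. We derive their blow-up profiles for a class of data with no parity, smallness or concentration assumption. We prove that their stable regime is unstable once symmetry is broken. For odd data, we show that the point singularity instantly becomes a shock along the whole axis.

## 1. Introduction

We study
$$u_t+uu_x=u_{yy},\qquad (x,y)\in\mathbb R^2,\qquad u(0)=u_0. \tag{1}$$
Let $C_b^\infty$ be the space of bounded smooth functions with bounded derivatives. For $u_0\in C_b^\infty$, let $T=T(u_0)$ be the lifespan of the smooth solution. If $T<\infty$, then $u_x$ becomes unbounded, and we write
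$$\tau=T-t,\qquad s=-\log\tau .$$
The Burgers profiles $\Psi_i$ are defined by $X=-\Psi_i(X)-\Psi_i(X)^{2i+1}$.

### Previous results

Global entropy solutions of (1) were constructed by Escobedo, Vázquez and Zuazua [EVZ2]; see also [CP]. Continuous solutions for short times are studied in [AP, PP]. I recall examples of loss of continuity being discussed in that literature, and I claim no novelty for the existence of such examples.

The strongest blow-up result I know is due to Collot, Ghoul and Masmoudi [CGM, Theorems 2 and 3]. For all $i,k\ge1$ and $b>0$, they construct Schwartz solutions such that, with $y_0=0$,
$$\tau^{-\frac1{2i}}u\big(t,\tau^{1+\frac1{2i}}X,\;y_0+\ell Z\big)\longrightarrow b^{-1}(1+aZ^{2k})^{\frac1{2i}}\,\Psi_i\Big(\frac{bX}{(1+aZ^{2k})^{1+\frac1{2i}}}\Big). \tag{2}$$
Here either $k=1$, $a=1/8$, $\ell=\sqrt{\tau s}$, or $k\ge2$, $a>0$, $\ell=\tau^{1/(2k)}$. Their data are odd in $x$, even in $y$, and close to an already concentrated profile. For $i=k=1$ they prove stability within the symmetry class. Later work on gradient blow-up, such as [OP], concerns other perturbations of Burgers' equation.

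In [CGM, §1.5] they raise three questions.

* What is the generic behaviour? Tilted waves $V(t,x-\epsilon y)$ are global, so a hypoelliptic effect might prevent blow-up without symmetry.
* Are their solutions unstable under symmetry breaking, as they expect?
* Where is the solution discontinuous after blow-up?

### New results

For $u_0\in L^1(\mathbb R^2)$, set
$$\mathfrak m(u_0)=\sup_{x_0\in\mathbb R}\max\Big\{\int_{x>x_0}u_0,\ -\int_{x<x_0}u_0\Big\}\ \ge\ \Big|\int_{\mathbb R^2}u_0\Big| .$$

**Theorem 1 (blow-up is generic).** For each $\theta\in(0,1]$ there is $K>1$ with the following property. Let $u_0\in L^1\cap L^\infty$, with $A=\|u_0\|_1>0$ and $\mathfrak m(u_0)\ge\theta A$. Choose $R,L>0$ so that the integral of $|u_0|$ outside $[-R,R]\times[-L,L]$ is at most $K^{-2}A$. Then, for every $t_0\ge\max(R^4/A^2,L^2)$, the entropy solution is not continuous on $[t_0,Kt_0]\times\mathbb R^2$. Moreover:

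(a) Every $u_0\in L^1\cap C_b^\infty$ with $\int u_0\neq0$ has $T(u_0)<\infty$. In particular, blow-up occurs on an open dense subset of the Schwartz class.

(b) If $u_0$ is Schwartz and $\mathfrak m(u_0)>0$, there are $c,C>0$ such that $c\epsilon^{-2}\le T(\epsilon u_0)\le C\epsilon^{-2}$ for $0<\epsilon\le1$.

**Theorem 2 (the profile for general data).** Let $u_0\in C_b^\infty$ and $\xi_0=-\partial_xu_0(0,\cdot)$. Assume
$$u_0(0,y)=0,\qquad \partial_xu_0(x,y)\ge-\xi_0(y),\qquad 0\le\xi_0\in H^1(\mathbb R)\setminus\{0\}.$$
Assume also that $\partial_x^nu_0(0,\cdot)\not\equiv0$ for some $n\ge2$, and take the least such $n$.

Then $n=2i+1$ is odd, and $T(u_0)$ is the finite blow-up time of
$$\xi_t=\xi_{yy}+\xi^2,\qquad \xi(0)=\xi_0. \tag{3}$$
At every blow-up point $y_0$ of $\xi$, (2) holds for some $k,a,b$. The convergence is locally uniform in $(X,Z)$, and so is that of the first $X$-derivative.

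For example, Theorem 2 applies to $-xe^{-x^{2i}}\xi_0(y)$ for every nonzero Schwartz function $\xi_0\ge0$.

To discuss instability we must allow translations and Galilean boosts. Given $x_0,c\in\mathbb R$, put
$$F(t,y)=u(t,x_0+ct,y)-c,\qquad W(t,y)=-u_x(t,x_0+ct,y).$$
The observation behind Theorems 1 and 3 is that (1) restricts to a heat equation on each such moving line:
$$F_t=F_{yy}+WF. \tag{4}$$

Call $(x_0,c,y_0)$ a *Burgers point* if $T<\infty$ and the following hold as $t\to T$.

* **(B1)** $\limsup\tau\sup_yW\le1$, and $\tau W(t,y_0+\sqrt\tau Y)\to1$ locally uniformly in $Y$.
* **(B2)** For some $\gamma>0$, $F(t,y_0+\sqrt\tau Y)=O(\tau^\gamma)$ locally uniformly in $Y$.

Any solution that satisfies the conclusions of [CGM, Theorem 2 or 3] after a translation and a boost has a Burgers point, with $\gamma=1/(2i)$. So do the solutions of our Theorem 2.

**Theorem 3 (symmetry breaking).**

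(a) If $(x_0,c,y_0)$ is a Burgers point, then $u_0(x_0,\cdot)-c$ either vanishes identically or changes sign at least three times.

(b) Let $i\ge1$ and $u_0^\epsilon=(\epsilon+\epsilon y-x)e^{-x^{2i}-y^2}$. For $\epsilon=0$ the solution satisfies (2) with $k=1$. For every $\epsilon\ne0$ it blows up in finite time but has no Burgers point.

(c) Let $u_0\in C_b^\infty$ vanish on $\{x=0\}$. Suppose that $(0,0,0)$ is a Burgers point and that
$$-\tau u_x(t,0,\sqrt{\tau s}\,Z)\to(1+Z^2/8)^{-1}$$
locally uniformly. Then there is a Schwartz function $h$ for which the following is impossible: along some sequence $0\ne\epsilon_j\to0$, the solutions with data $u_0+\epsilon_jh$ have lifespans $T_j\to T$ and Burgers points $(x_j,c_j,y_j)\to(0,0,0)$, with a common $\gamma$ and with the limits in (B1) uniform in $j$.

Part (c) is orbital instability of every solution in [CGM, Theorem 2], including the one that is stable within the symmetry class. The flat regimes $k\ge2$ are already unstable within that class, as noted in [CGM].

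**Theorem 4 (continuation).** In Theorem 2, assume also that $u_0\in L^1$, that $u_0$ is odd in $x$, and that $u_0\le0$ for $x>0$. Then for every $t>T$, the jump $u(t,0^-,y)-u(t,0^+,y)$ of the entropy solution is bounded below by a positive continuous function of $y\in\mathbb R$.

**Scope.** Theorem 2 gives no rate of convergence, whereas [CGM] gives quantitative remainder bounds for its special data. I do not determine the profile of the singularities in Theorem 3(b) for $\epsilon\neq0$.

## 2. Standard facts

We use the maximum principle for smooth functions of polynomial growth, with coefficients that are bounded on compact time intervals.

**Smooth solutions.** Problem (1) is locally well posed in $C_b^\infty$, with continuous dependence on compact subintervals of $[0,T)$. The solution continues as long as $u_x$ is bounded. These facts follow by adding $\nu u_{xx}$ and applying the maximum principle successively to the differentiated equations.

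The function $w=-u_x$ satisfies
$$w_t+uw_x-w_{yy}=w^2. \tag{5}$$
In particular, $w\ge\inf w(0)$.

**Entropy solutions** [EVZ2, CP]. For $u_0\in L^1\cap L^\infty$, the vanishing viscosity limit is a bounded weak solution in $C([0,\infty);L^1)$. It coincides with the smooth solution while the latter exists. From the viscous equations it inherits the distributional inequalities
$$\partial_t(u-\kappa)_\pm+\partial_x\Big(\frac{u+\kappa}2(u-\kappa)_\pm\Big)\le\partial_{yy}(u-\kappa)_\pm\qquad(\kappa\in\mathbb R), \tag{6}$$
$$u_x\le1/t. \tag{7}$$
If $u_0$ is Lipschitz, then also $u_x\le\|\partial_xu_0\|_\infty$.

## 3. Proof of Theorem 1

Let $H_t=e^{t\partial_{yy}}$. The decay estimate in the first lemma follows the method of [EVZ1].

**Lemma 5.** Let $D(t)=D_0+\int_0^t\|u(t')\|_\infty dt'$ with $D_0>0$. Then, almost everywhere,
$$\int_{\mathbb R}|u(t)|\,dx\le H_t\int_{\mathbb R}|u_0|\,dx,\qquad \int_{|x|>D(t)}|u(t)|\,dx\le H_t\int_{|x|>D_0}|u_0|\,dx, \tag{8}$$
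$$\frac t2u(t,x,y)^2\le\int_{|x'-x|\le t|u(t,x,y)|}|u(t,x',y)|\,dx'. \tag{9}$$
Moreover,
$$\|u(t)\|_\infty\le\|u_0\|_1^{1/2}t^{-3/4},\qquad \|u(t)\|_1\ge\mathfrak m(u_0).$$

*Proof.* By (6), $\partial_t|u|+\partial_x(u|u|/2)\le\partial_{yy}|u|$. Integrate this in $x$ against $1$, or against a nondecreasing cutoff of $|x|-D(t)$. This shows that the left sides of (8) are subsolutions of the heat equation, which proves (8).

If $u(t,x,y)=c>0$, then (7) gives $u(t,x',y)\ge c-(x-x')/t$ on $[x-ct,x]$. Integrating gives (9). If $c<0$, use the interval to the right of $x$.

The $L^\infty$ bound follows from (8), (9) and $\|H_t\|_{L^1\to L^\infty}=(4\pi t)^{-1/2}$.

Finally, $\frac d{dt}\int\psi(x)u=\frac12\int\psi'u^2\ge0$ for nondecreasing $\psi\in C_b^\infty$. So $\int_{x>x_0}u$ and $-\int_{x<x_0}u$ are nondecreasing in time, which gives the last bound. ∎

For smooth solutions, the next lemma is immediate from (4). For continuous solutions it is an analogue of Dafermos's theorem on characteristics [D].

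**Lemma 6.** Suppose $u$ is continuous on $[t_0,t_1]\times\mathbb R^2$, where $t_0>0$. If $c\ge0$ and $u(t_0,x_0,\cdot)\le c$, then
$$u(t,x_0+c(t-t_0),\cdot)\le c\qquad\text{for }t_0\le t\le t_1 .$$

*Proof.* By (8) and (9), $u\to0$ as $|y|\to\infty$, uniformly in $x$ and in $t\in[t_0,t_1]$. Hence $u$ is uniformly continuous on sets where $x$ is bounded.

Fix $\kappa>c$. Choose $r>0$ such that $u(t_0)\le\kappa$ on $[x_0,x_0+r]\times\mathbb R$. For $0<\delta<r/(t_1-t_0)$, put
$$I(t)=[\,x_0+(\kappa+\delta)(t-t_0),\ x_0+r+\kappa(t-t_0)\,].$$

Suppose that $u\le\kappa$ on $I(t)\times\mathbb R$ up to a time $t_*\in[t_0,t_1)$. By uniform continuity, $u\le\kappa+2\delta$ there for a slightly longer time. Integrate (6) over this moving strip, noting that $(u-\kappa)_+$ vanishes for large $|y|$. The inward fluxes at the left and right boundaries are respectively
$$\Big(\frac{u-\kappa}2-\delta\Big)(u-\kappa)_+\le0,\qquad -\frac12(u-\kappa)_+^2\le0 .$$
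Hence $(u-\kappa)_+$ remains zero in the strip beyond $t_*$.

By continuity, it is therefore zero in the strip up to time $t_1$. Evaluate at the left endpoint of $I(t)$, and let $\delta\to0$ and then $\kappa\to c$. ∎

**Proof of the theorem.** Suppose $u$ is continuous on $[t_0,Kt_0]\times\mathbb R^2$. With $\mu=A^{1/2}t_0^{1/4}$, replace $u$ by the solution $\mu^{-1}t_0\,u(t_0t,\mu x,\sqrt{t_0}\,y)$. This reduces us to the case $t_0=A=1$ and $R,L\le1$.

Take $D_0=1$ in Lemma 5. Then $\|u(t)\|_\infty\le t^{-3/4}$ and $D(1)\le5$. By (8) and (9),
$$|u(1,x,y)|\le1/K\qquad\text{for }|x|\ge6.$$

Fix $x\in\mathbb R$ and $1<t\le K$. As $c$ ranges over $[1/K,\ 1/K+12/(t-1)]$, the point $x-c(t-1)$ covers a closed interval of length $12$. One of these points lies outside $(-6,6)$. Lemma 6 therefore gives
$$u(t,x,y)\le\frac1K+\frac{12}{t-1}.$$
The symmetry $u\mapsto-u(t,-x,y)$ gives the same bound for $-u$. Using $|u|\le1$ for $1\le t\le2$, we obtain
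$$\|u(t)\|_\infty\le25/t\quad(1\le t\le K),\qquad D(K)\le5+25\log K .$$

We now bound $\|u(K)\|_1$ by splitting the plane into three parts.

* By (8), the region $|x|>D(K)$ contributes at most $K^{-2}$.
* By (8) and Chebyshev's inequality for the heat kernel, the region $|y|>1+K^{3/4}$ contributes at most $K^{-2}+2K^{-1/2}$.
* On the remaining rectangle, $|u|\le25/K$.

Thus
$$\theta\le\|u(K)\|_1\le2K^{-2}+2K^{-1/2}+\frac{100}K(5+25\log K)(1+K^{3/4}).$$
This is false when $K=K(\theta)$ is large. The main assertion follows, and with it (a) and the upper bound in (b).

For the lower bound in (b), let $g(t)=H_t\big(\sup_x|\partial_xu_0(x,\cdot)|\big)$, so that $\|g(t)\|_\infty\le Ct^{-1/2}$. Following Weissler [W], set
$$z=\frac{\epsilon g}{1-\epsilon\int_0^t\|g(t')\|_\infty dt'} .$$
While the denominator is positive, $z_t-z_{yy}\ge z^2$. By (5), $w\le z$, and $z$ is bounded for $t\le c\epsilon^{-2}$. ∎

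## 4. Proof of Theorem 2

We use three published facts about (3), for nonzero nonnegative data in $H^1\cap C_b^\infty$. Write $f=\tau\xi$.

* **(H1)** The solution blows up in finite time [F]. Blow-up points exist, and at each of them $f(t,y_0+\sqrt\tau Y)\to1$ locally uniformly [GK].
* **(H2)** For large $s$, $\|f\|_\infty\le1+C/s$ and $\tau\|f_{yy}\|_\infty\le C/s$ [MZ].
* **(H3)** At each blow-up point, $f(t,y_0+\ell Z)\to(1+aZ^{2k})^{-1}$ locally uniformly, for some $k,a,\ell$ as in (2). If $\xi_0$ is even with a single maximum, this holds at $y_0=0$ with $k=1$ [HV, V].

### Step 1. The axis

By (4), $u(t,0,y)=0$. Hence $w(t,0,y)$ solves (3) and equals $\xi$. Comparison in (5) gives
$$w\le\xi,\qquad q:=-u/x=\int_0^1w(t,\sigma x,y)\,d\sigma\le\xi. \tag{10}$$
Since $w$ is also bounded below, $u$ and $\xi$ have the same lifespan.

Let $\zeta=\partial_x^nu(t,0,y)/n!$. Initially,
$$0\le\partial_xu_0+\xi_0=n\zeta(0,y)x^{n-1}+O(|x|^n).$$
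So $n=2i+1$ is odd and $\zeta(0)\ge0$.

Put
$$N=n+1,\qquad \mathcal P=\partial_t-\partial_{yy}-N\xi .$$
If the $x$-derivatives of $u$ of orders $2,\dots,j-1$ vanish on the axis, then the trace of $\partial_x^ju$ solves $z_t=z_{yy}+(j+1)\xi z$. By induction, these traces vanish for $2\le j<n$, and $\mathcal P\zeta=0$. In particular, $\zeta>0$ for $t>0$.

### Step 2. A supersolution of size $\tau^{-N}$

A nonnegative function $\phi$ on $\mathbb R$ satisfies $\phi'^2\le2\|\phi''\|_\infty\phi$. Apply this to $1+C/s-f$ and use (H2). With $\omega=(1-f)^2+s^{-3/2}$, we get, for large $s$,
$$\tau f_y^2\le\frac Cs\Big(|1-f|+\frac1s\Big)\le C\min\big(s^{-1},\ s^{-1/4}\omega\big). \tag{11}$$

Define
$$\Phi=\tau^{-N}\exp\big(Nf-2s^{-1/2}\big),$$
which is comparable to $\tau^{-N}$. Since $\tau(f_t-f_{yy})=f^2-f$, we have, for large $s$,
$$\frac{\tau\mathcal P\Phi}\Phi=N(1-f)^2+s^{-3/2}-N^2\tau f_y^2\ge\frac\omega2. \tag{12}$$
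Consequently $\zeta\le C\tau^{-N}$.

Next, $\mathcal P\zeta_y=N\xi_y\zeta=O(\tau^{-N-3/2}s^{-1/2})$. By (H2), the function $\sigma=\tau^{-N-1/2}s^{-1/2}$ satisfies $\tau\mathcal P\sigma\ge\sigma/4$ for large $s$. Hence
$$|\zeta_y|\le C\tau^{-N-1/2}s^{-1/2}. \tag{13}$$

Finally, $z=u_{xx}/x^{n-2}$ is smooth and is bounded on compact time intervals. It solves
$$z_t+uz_x-z_{yy}=\big(3w+(n-2)q\big)z .$$
By (10), the potential is at most $N\xi$. Comparison with $\Phi$ gives
$$|u_{xx}|\le C\tau^{-N}|x|^{n-2}. \tag{14}$$

### Step 3. The approximate solution

For $\xi>0$ and $\beta\ge0$, let $U=U(\xi,x;\beta)$ be the real root of
$$U+\xi(x+\beta U^n)=0 .$$
With $J=1+n\beta\xi U^{n-1}\ge1$, implicit differentiation gives
$$U_x=-\frac\xi J,\qquad U_\xi=\frac U{\xi J},\qquad U_\beta=-\frac{\xi U^n}J,$$
$$U_{xx}=-\frac{n(n-1)\beta\xi^3U^{n-2}}{J^3},\qquad U_{\xi\xi}=-\frac{(J-1)U}{\xi^2J^2}\Big(2+\frac{n-1}J\Big).$$
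Thus $|U|\le\xi|x|$ and $\xi^2U_\xi+UU_x=0$. Also
$$|U_\beta|\le\xi^N|x|^n,\qquad |U_{xx}|\le C\beta\xi^N|x|^{n-2},\qquad |U_{\xi\xi}|\le C\beta\xi^{N-2}|x|^n. \tag{15}$$

Fix a blow-up point $y_0$ and a time $t_1$ close to $T$, with corresponding values $\tau_1,s_1$. Constants denoted by $C$ are independent of $t_1$. Put
$$\beta_1=\frac{\zeta(t_1,y_0)}{\xi(t_1,y_0)^N},\qquad \bar u=U(\xi(t,y),x;\beta_1),\qquad d=\frac{u-\bar u}{x^n}.$$
By (H1) and Step 2, $\beta_1\le C$.

The function $d$ is smooth and is bounded on compact time intervals. It satisfies $d(t,0,y)=\zeta-\beta_1\xi^N$ and
$$d_t+ud_x-d_{yy}-(nq-\bar u_x)\,d=x^{-n}U_{\xi\xi}\,\xi_y^2 . \tag{16}$$
The potential $nq-\bar u_x$ is at most $N\xi$. By (11) and (15), for $t\ge t_1$ the right side of (16) has absolute value at most $Cs_1^{-1/4}\omega\Phi/\tau$.

### Step 4. Comparison

For $t\ge t_1$, define
$$\chi=\Big(1+\frac{(y-y_0)^2}{\tau_1}\Big)^{1/2}+6\Big(1-\sqrt{\tau/\tau_1}\Big),\qquad E(t)=\exp\int_{t_1}^t\|\xi(t')\|_\infty dt' .$$
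For $s_1$ large we have
$$|\Phi_y|\le\tau^{-1/2}\Phi,\qquad |\chi_y|\le\tau_1^{-1/2},\qquad |\chi_{yy}|\le\tau_1^{-1},\qquad \chi_t=3(\tau\tau_1)^{-1/2}.$$
Therefore (12) and (10) give
$$\mathcal P(\chi\Phi)\ge\frac{\omega\Phi}{2\tau},\qquad(\mathcal P+u\partial_x)(x^2E^2\Phi)\ge0. \tag{17}$$

We next bound $d$ at time $t_1$. Since $d(t_1,0,y_0)=0$, estimates (11) and (13) give
$$|d(t_1,0,y)|\le Cs_1^{-1/2}\chi\Phi .$$
Moreover, $d(t_1,x,y)-d(t_1,0,y)=O(|x|)$ uniformly in $y$, with a constant depending on $t_1$. For $u$ this is Taylor's formula. For $\bar u$ it follows from
$$\frac{\bar u+\xi x}{x^n}=\beta_1\xi\Big(-\frac{\bar u}x\Big)^n,\qquad 0\le\xi+\frac{\bar u}x\le\min(\xi,\ \beta_1\xi^Nx^{n-1}).$$

By Young's inequality, there is therefore a constant $M_1$, depending on $t_1$, such that
$$|d|\le\big(Cs_1^{-1/4}\chi+M_1x^2E^2\big)\Phi \tag{18}$$
at $t=t_1$. After enlarging $C$, (16), (17) and the maximum principle show that (18) holds on all of $[t_1,T)$.

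Fix $M>0$ and consider the limit
$$(t,y)\to(T,y_0),\qquad |x|\le M\tau^{n/(n-1)}. \tag{19}$$
By (H2), $E\le(\tau_1/\tau)(s/s_1)^C$, so $xE\to0$ in this limit. Thus (18) yields
$$\limsup\tau^N|d|\le Cs_1^{-1/4}.$$

Take $x=0$ and $y=y_0$. Since $s_1$ is arbitrary and $f(t,y_0)\to1$, it follows that $\tau^N\zeta(t,y_0)$ has a limit $\beta\ge0$, and that $|\beta-\beta_1|\le Cs_1^{-1/4}$. Use the bound on $U_\beta$ in (15) and let $s_1\to\infty$. In the limit (19) we obtain
$$u-U(\xi,x;\beta)=o(\tau^{-N}|x|^n)=o(\tau^{1/(2i)}). \tag{20}$$

### Step 5. Conclusion

We check that $\beta>0$. Since $\mathcal P\xi^N=-N(N-1)\xi^{N-2}\xi_y^2\le0$, the function $\xi^N-\varepsilon\chi\Phi$ is a subsolution for every $\varepsilon>0$. At time $t_1$ it is negative outside a compact set, while $\zeta(t_1)>0$. Hence
$$\xi^N-\varepsilon\chi\Phi\le C_\varepsilon\zeta\qquad\text{on }[t_1,T).$$
Multiply by $\tau^N$, set $y=y_0$ and let $t\to T$. This gives $1-7e^N\varepsilon\le C_\varepsilon\beta$. Taking $\varepsilon$ small shows that $\beta>0$.

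With $b=\beta^{1/(2i)}$,
$$U(\xi,x;\beta)=b^{-1}\xi^{-\frac1{2i}}\Psi_i\big(b\,\xi^{1+\frac1{2i}}x\big).$$
Now (20) and (H3) give (2). By (14) and (15), the rescaled functions have locally bounded second $X$-derivatives. Interpolation gives convergence of the first $X$-derivatives. ∎

## 5. Proof of Theorem 3

In the next two lemmas, $F$ is any solution of (4), with $F,W\in C_b^\infty([0,T']\times\mathbb R)$ for all $T'<T$. We translate so that $y_0=0$.

**Lemma 7.** If (B1) and (B2) hold and $F(0)\not\equiv0$, then $F(0)$ changes sign at least three times.

*Proof.* Suppose $F(0)$ has $m\le2$ sign changes. After replacing $F$ by $-F$ if necessary, there are $z_1<\dots<z_m$ such that
$$F(0,z)\prod_{j=1}^m(z-z_j)\ge0\qquad\text{for all }z.$$

Let $\Gamma(t;y,z)$ be the fundamental solution of (4) starting at time $0$. Put
$$\mathcal C_p=\{y_1<\dots<y_p\},\qquad \mathcal H_p=\partial_t-\Delta-\sum_{l=1}^pW(t,y_l).$$
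By the reflection principle of Karlin and McGregor [KM], $\det[\Gamma(t;y_l,z_j)]_{l,j\le p}$ is the Dirichlet kernel of $\mathcal H_p$ in $\mathcal C_p$. In particular, it is positive when both sets of points are increasing.

Let $D(t,\mathbf y)$ be the determinant of order $m+1$ whose $l$-th row is
$$\big(\Gamma(t;y_l,z_1),\dots,\Gamma(t;y_l,z_m),\ F(t,y_l)\big).$$
It solves $\mathcal H_{m+1}D=0$. Write $F(t,y)=\int\Gamma(t;y,z)F(0,z)\,dz$. The determinant with source points $z_1,\dots,z_m,z$ has the sign of $\prod_j(z-z_j)$. Hence $D>0$ in $\mathcal C_{m+1}$ for $t>0$.

Fix $\varepsilon>0$. Let $V_p=\prod_{l<j}(y_j-y_l)$. This polynomial is harmonic, homogeneous of degree $\nu_p=p(p-1)/2$, positive in $\mathcal C_p$ and zero on its boundary.

*Lower bound for $D$.* Let $\mathcal L=\Delta-\frac12\mathbf Y\cdot\nabla$. Then $-\mathcal LV_{m+1}=\frac12\nu_{m+1}V_{m+1}$. In $H^1$ with weight $e^{-|\mathbf Y|^2/4}$, approximate $V_{m+1}$ by functions compactly supported in $\mathcal C_{m+1}$. By Rayleigh's principle, some smooth domain $\Omega\Subset\mathcal C_{m+1}$ has first Dirichlet eigenvalue $\lambda\le\nu_{m+1}/2+\varepsilon$ for $-\mathcal L$.

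Let $\varphi>0$ be the corresponding eigenfunction, and set
$$\underline D=\tau^{\lambda-m-1+\varepsilon}\varphi(\mathbf y/\sqrt\tau).$$
Then $\tau(\partial_t-\Delta)\underline D=(m+1-\varepsilon)\underline D$. By (B1), $\mathcal H_{m+1}\underline D\le0$ in $\sqrt\tau\,\Omega$ at late times. Comparison gives, at any fixed $\mathbf Y\in\Omega$,
$$D(t,\sqrt\tau\,\mathbf Y)\ge c\,\tau^{\nu_{m+1}/2-m-1+2\varepsilon}. \tag{21}$$

*Upper bound for $D$.* The minor $\det[\Gamma(t;y_l,z_j)]_{l,j\le m}$ is annihilated by $\mathcal H_m$. At a fixed positive time it is at most $CV_m$ in $\mathcal C_m$, because the kernels are bounded and Lipschitz. By (B1), $\tau^{-m-\varepsilon}V_m$ is a supersolution at late times. So the minor is at most $C\tau^{-m-\varepsilon}V_m$. For $m=0$, both the minor and $V_0$ equal $1$.

Expand $D$ along its last column and use (B2):
$$D(t,\sqrt\tau\,\mathbf Y)\le C\tau^{\gamma+\nu_m/2-m-\varepsilon}. \tag{22}$$

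Since $\nu_{m+1}-\nu_m=m$, (21) and (22) force $\gamma\le m/2-1+3\varepsilon\le3\varepsilon$. This is false for small $\varepsilon$. ∎

**Proof of (a).** This is Lemma 7.

**Proof of (b).** For $\epsilon=0$, apply Theorem 2 and (H3) with $\xi_0=e^{-y^2}$.

For $\epsilon\neq0$ the mass is nonzero, so Theorem 1 gives blow-up. Each section $u_0^\epsilon(x_0,\cdot)$ has the form $(\alpha+\alpha'y)e^{-y^2}$ with $\alpha'\ne0$. Such a function tends to $0$ at infinity and has exactly two critical points, a negative minimum and a positive maximum. It therefore takes each value at most twice. Part (a) excludes all Burgers points. ∎

For (c), write $\mathcal F(s,Y)=F(t,\sqrt\tau Y)$, and let $\|\cdot\|$ be the norm of $L^2(e^{-Y^2/4}dY)$. The next lemma uses a splitting into modes in the spirit of Filippas and Kohn [FK].

**Lemma 8.** For every $\gamma>0$ there is $\delta>0$ with the following property. Suppose that, for $s\ge s_1$, the function $B=\tau W-1$ satisfies $|B|\le2$ everywhere and $|B|\le\delta$ for $|Y|\le1/\delta$. If (B2) holds with exponent $\gamma$, then
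$$\|\mathcal F(s)\|\le2e^{-(s-s_1)/4}\|\mathcal F(s_1)\|\qquad(s\ge s_1). \tag{23}$$

*Proof.* We have $\mathcal F_s=(\mathcal L+1)\mathcal F+B\mathcal F$, where $\mathcal L=\partial_{YY}-\frac Y2\partial_Y$. The operator $\mathcal L+1$ has eigenvalues $1,\frac12,0,-\frac12,\dots$, and its eigenfunctions are the Hermite polynomials.

Since $|B|\le\delta(1+2|Y|)$, the standard inequality $\|Y\phi\|\le C(\|\phi\|+\|\phi'\|)$ gives
$$\|B\phi\|\le C\delta(\|\phi\|+\|\phi'\|).$$

Let $\Pi$ be the orthogonal projection onto polynomials of degree at most $2$. Put $p=\|\Pi\mathcal F\|$ and $r=\|(1-\Pi)\mathcal F\|$. We have $\|\partial_Y\Pi\mathcal F\|\le p$ and $\|\partial_Y(1-\Pi)\mathcal F\|^2\ge\frac32r^2$. For small $\delta$ it follows that
$$\tfrac12(p^2)'\ge-C\delta\,p(p+r),\qquad \tfrac12(r^2)'\le-\tfrac12r^2+C\delta\,r(p+r),$$
with a universal constant $C$.

Suppose that $p>r$ at some time $s\ge s_1$. As long as $p\ge r$, we have $p'\ge-2C\delta p$, so $p$ stays positive. At a first time with $p=r$ we would have $(p^2-r^2)'>0$, which is impossible. Hence $p>r$ and $p\ge ce^{-2C\delta s}$ at all later times.

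On the other hand, the first three Hermite polynomials have small tails in this norm. So, for a large fixed $R$,
$$p\le C\sup_{|Y|\le R}|\mathcal F|+\tfrac14(p+r).$$
Together with (B2), this gives $p=O(e^{-\gamma s})$. That is a contradiction if $2C\delta<\gamma$.

Therefore $p\le r$ for all $s\ge s_1$. Then $\frac12(r^2)'\le-\frac14r^2$ for small $\delta$, and (23) follows. ∎

**Proof of (c).** Let $\xi=-u_x(t,0,y)$, which solves (3), and let $\xi_0=\xi(0)$. Let $S\subset C_b^\infty(\mathbb R)$ be the linear space of initial data for which the solution of
$$F_t=F_{yy}+\xi F \tag{24}$$
satisfies $\|\mathcal F(s)\|=O(e^{-s/4})$. By interior parabolic estimates, such solutions satisfy (B2) with $\gamma=1/4$.

Lemma 7 shows that $S$ meets the three-dimensional space $\{P(y)e^{-y^2}:\deg P\le2\}$ only at $0$. We can therefore choose $h_0$ in that space with
$$h_0\notin S+\operatorname{span}\{1,\xi_0\}.$$
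Set $h=e^{-x^2}h_0(y)$.

Suppose that a sequence as in (c) exists. Let $F_j,W_j$ be the corresponding functions on the lines $x=x_j+c_jt$. Put $\rho_j=|x_j|+|c_j|+|\epsilon_j|$. Along a subsequence,
$$(x_j,c_j,\epsilon_j)/\rho_j\to(\hat x,\hat c,\hat\epsilon)\ne0 .$$
By continuous dependence, $W_j\to\xi$ uniformly on $[0,T']\times\mathbb R$ for each $T'<T$. Hence $F_j/\rho_j$ converges uniformly there to the solution $\hat F$ of (24) with
$$\hat F(0)=-\hat x\xi_0-\hat c+\hat\epsilon h_0 .$$

The limits in (B1) are uniform in $j$, and the $W_j$ are uniformly bounded below by (5). So Lemma 8, centred at $(T_j,y_j)$, applies with one $s_1$ for all $j$. Passing to the limit in (23) gives $\hat F(0)\in S$. By the choice of $h_0$, this forces $\hat\epsilon=0$.

Both $\xi$ and $1-\tau\xi$ solve (24). Consequently
$$\hat F=-(\hat x+\hat cT)\,\xi-\hat c\,(1-\tau\xi).$$
Since $\tau\xi\to1$ for bounded $Y$, the decay of $\hat{\mathcal F}$ forces $\hat x+\hat cT=0$.

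By the assumed profile, $|1-\tau\xi|\ge c>0$ for $\sqrt s/2\le Y\le\sqrt s$ and large $s$. Thus $\|1-\tau\xi\|\ge ce^{-s/8}$. Since $\|\hat{\mathcal F}\|=O(e^{-s/4})$, we get $\hat c=0$.

So $(\hat x,\hat c,\hat\epsilon)=0$, a contradiction. ∎

## 6. Proof of Theorem 4

The viscous approximations preserve oddness and the sign condition. So $u$ is odd, and $v=-u\ge0$ on $x>0$. There $v_t-v_{yy}=(v^2/2)_x$ and $v_x\ge-C_0$, where $C_0=\|\partial_xu_0\|_\infty$. In particular, the trace $v^+(t,y)=v(t,0^+,y)$ exists, and $(v^2/2)_x\ge-C_0v$.

The average $\bar v_r=r^{-1}\int_0^rv\,dx$ satisfies
$$(\partial_t-\partial_{yy})\bar v_r=\frac{v(t,r^-,y)^2-(v^+)^2}{2r}\ge-C_0\bar v_r . \tag{25}$$
Compare with the heat flow and let $r\to0$. This gives
$$v^+(t)\ge e^{-C_0(t-t')}H_{t-t'}v^+(t')\qquad(t>t').$$
Hence, if the conclusion fails at time $T+\delta$, then $v^+=0$ on $[0,T+\delta)$. Assume this.

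Let $\varphi=\pi^{-1}\operatorname{sech}y$, so that $\int\varphi=1$ and $\varphi''\ge-\varphi$. Put $Q_r(t)=r^{-1}\int\bar v_r\varphi\,dy$. Since $v(t,r^-,y)\ge\bar v_r-C_0r$, (25) and Jensen's inequality give
$$Q_r'\ge-Q_r+\tfrac12(Q_r-C_0)_+^2\qquad\text{on }(0,T+\delta). \tag{26}$$

For $t'<T$ close to $T$, (H1) gives
$$\lim_{r\to0}Q_r(t')=\tfrac12\int\xi(t')\varphi\,dy\ge c\,(T-t')^{-1/2}.$$
Choosing first $t'$ and then $r$, we can make $Q_r(t')$ so large that (26) forces $Q_r$ to become infinite within time $\delta$. This contradicts $Q_r\le\|u_0\|_\infty/r$. ∎
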